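\documentclass[prd,onecolumn,notitlepage,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quark and lepton sum rules from a Randall-Sundrum model with one unaligned $S_3$ doublet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Randall-Sundrum model in which an $S_3$ flavor symmetry and CP are broken on the Planck brane by one complex doublet and one real singlet. No vacuum alignment is needed: our sum rules hold for a generic direction of the doublet. The warp factor compensates an arbitrarily chosen small flavon expansion parameter, such as $10^{-5}$, so operators with extra flavons are negligible. At tree level the quark sector obeys $|V_{ub}/V_{cb}|\simeq|V_{us}|^2+|V_{td}/V_{ts}|^2$, whose precise form agrees with present data at the level of one to about two standard deviations. The two Dirac phases are related by $\sin2\theta_{23}\,|\sin\delta|=\sin2\theta^q_{12}\sin\delta^q$. For normal ordering, the solutions allowed by oscillation data have $\delta\simeq204^\circ$, $\sin^2\theta_{23}=0.458$ or $0.562$, and $m_{\beta\beta}=1.45$ meV. Sixteen effective parameters determine all 21 masses and mixing parameters. At leading order in the flavon expansion, the tree-level strong CP phase vanishes, and neutral boson exchange conserves down-quark and charged-lepton flavor.
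\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) explains neither the smallness of the electroweak scale nor the pattern of fermion masses and mixings. A warped extra dimension \cite{RS} addresses the first problem. It also turns bulk masses of order one into hierarchical Yukawa couplings \cite{GN,GP}, but it fixes only their orders of magnitude. Relations that can be tested at the percent level, which is now the precision of the CKM fits \cite{PDG} and of JUNO \cite{JUNO}, require a flavor symmetry.

C\'arcamo Hern\'andez, de Medeiros Varzielas and Neill \cite{CVN} combined warping with $S_3$, the smallest non-Abelian group. Their model has two flavon doublets aligned along $(1,0)$ and three flavon singlets. It reproduces the data, but, as its authors point out, it has enough freedom to fit any value of the observables. Its quark benchmark uses Yukawa couplings equal to 10 and a bulk mass parameter equal to 28.5.

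Sharper lepton predictions have been obtained in warped models with triplet representations, based on $A_4$ \cite{CDGG,KP}, $\Delta(27)$ \cite{D27} and $T'$ \cite{CMY,Tp}. The models of Refs.~\cite{D27,Tp} describe lepton mixing with two parameters and fit the CKM matrix. At leading order they predict TM2 and TM1 mixing, respectively \cite{DV}. The corresponding values $\sin^2\theta_{12}=0.341$ and $0.318$ now lie more than $6\sigma$ and about $2.6\sigma$ above the global fit \cite{Val}. These predictions depend on aligned flavon vacuum expectation values (VEVs), and they are corrected by operators with additional flavons.

Here we show that $S_3$ is enough to obtain two lepton mixing relations that agree with current data, together with a CKM sum rule, with no alignment at all. Down quarks and charged leptons couple linearly to a complex doublet $\phi$, whereas up quarks and neutrinos couple quadratically. The direction of $\langle\phi\rangle$ involves two angles. These are measured in the quark sector and then reappear in the lepton sector.

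Several ingredients are known. We use partial compositeness \cite{Kaplan,CP}, flavor breaking that originates on the Planck brane \cite{RZ}, alignment with the down sector \cite{CPSW}, and sequestered CP violation \cite{CFR,Vecchi} in the spirit of Nelson and Barr \cite{NB}. Powers of an aligned $S_3$ doublet were used in Ref.~\cite{FL}. A residual CP symmetry common to up quarks and neutrinos was used in Ref.~\cite{HK} to obtain a different relation between the two Dirac phases, with a larger group and prescribed residual symmetries. Four-dimensional schemes with fewer parameters in one sector also exist, based on special alignments \cite{King} or special phases \cite{AFHM}. We are not aware of an earlier derivation of our three sum rules, Eqs.~(\ref{SR1}), (\ref{SR2}) and (\ref{SR3}).

Section \ref{model} defines the model. Sections \ref{quarks} and \ref{leptons} treat quarks and leptons, and section \ref{concl} contains our conclusions. The appendices give the $S_3$ product rules and the scalar potential. All model values are evaluations of the closed formulas given below; no scan or global fit was performed.

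\section{The model}
\label{model}

The metric is
\begin{equation}
ds^2=e^{-2ky}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad 0\le y\le\pi R,\qquad \Omega\equiv e^{k\pi R}\sim10^{15}.
\end{equation}
As in Ref.~\cite{CVN}, the bulk electroweak group is $SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$. It is reduced to the SM group on the Planck brane at $y=0$ \cite{ADMS}. We place the Higgs field, a flavor singlet, on the TeV brane at $y=\pi R$.

We impose $S_3\otimes Z_6$ and CP. In the basis of Appendix \ref{S3}, CP makes all couplings real. These symmetries are broken only by two Planck-brane scalars,
\begin{equation}
\phi=(\phi_1,\phi_2)\sim(\mathbf2,1),\qquad \zeta=\zeta^*\sim(\mathbf1',0),
\end{equation}
where the second label is the additive $Z_6$ charge. The most general VEV of the doublet is
\begin{equation}
\langle\phi\rangle=\epsilon M\,e^{i\alpha}\left(\cos a\;e^{-i\Delta/6},\ \sin a\;e^{i\Delta/6}\right).
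\label{vev}
\end{equation}
Here $M$ is the cutoff, $\epsilon\ll1$, and $\langle\zeta\rangle=\mathcal O(\epsilon M)$. We treat $a$ and $\Delta$ as free parameters. Appendix \ref{pot} shows that the values required by the data occur at a stable minimum.

The $SU(2)_L$ doublets are bulk fields with left-handed zero modes:
\begin{equation}
Q\sim(\mathbf2,0),\qquad q_3\sim(\mathbf1,0),\qquad L\sim(\mathbf2,1),\qquad l_e\sim(\mathbf1,1).
\end{equation}
The right-handed fermions $f_R$, including two neutrinos $N_{1,2}$, are $S_3$ singlets on the Planck brane. Each reaches the Higgs field through its own bulk messengers $X$, which are an $S_3$ doublet, a trivial singlet, or one of each, as listed in Table \ref{fields}. Quark messengers have $Z_6$ charge 0 and lepton messengers have charge 1. The messengers are $SU(2)_R$ doublets, of which only the component with the hypercharge of $f_R$ couples to $f_R$.

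A $Z_2^3$ symmetry keeps the messengers of different fermions apart. Each $f_R$ shares a $Z_2^3$ character with its messengers. The six quark characters are distinct, and so are the five lepton characters. This symmetry is exact in the bulk and on the Planck brane. It is broken on the TeV brane, where all $S_3\otimes Z_6$ and CP invariant couplings are allowed.

\begin{table}[tbh]
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
\hline\hline
$f_R$ & $S_3$ & $Z_6$ & $C_X$, doublet $X$ & $C_X$, singlet $X$ & $c_X$, doublet & $c_X$, singlet\\ \hline
$u$ & $\mathbf1$ & $-2$ & $(\phi_2^2,\ \phi_1^2)$ & -- & $0.092$ & --\\
$c$ & $\mathbf1'$ & $2$ & $(\phi_1^{*2},\ -\phi_2^{*2})$ & -- & $-0.084$ & --\\
$t$ & $\mathbf1$ & $2$ & $(\phi_1^{*2},\ \phi_2^{*2})$ & $\phi_1^*\phi_2^*$ & $-0.172$ & $-0.223$\\
$d$ & $\mathbf1'$ & $1$ & $(\phi_2^*,\ -\phi_1^*)$ & -- & $0.407$ & --\\
$s$ & $\mathbf1$ & $-1$ & $(\phi_1,\ \phi_2)$ & -- & $0.320$ & --\\
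$b$ & $\mathbf1$ & $-2$ & -- & $\phi_1\phi_2$ & -- & $-0.086$\\ \hline
$e$ & $\mathbf1$ & $1$ & -- & $1$ & -- & $0.777$\\
$l_2$ & $\mathbf1$ & $2$ & $(\phi_2^*,\ \phi_1^*)$ & -- & $0.304$ & --\\
$l_3$ & $\mathbf1'$ & $0$ & $(\phi_1,\ -\phi_2)$ & -- & $0.221$ & --\\
$N_1$ & $\mathbf1$ & $1$ & $(\phi_2\phi_1^*,\ \phi_1\phi_2^*)$ & $1$ & $-0.066$ & $0.707$\\
$N_2$ & $\mathbf1$ & $-1$ & $(\phi_2^2,\ \phi_1^2)$ & $\phi_1\phi_2$ & $-0.010$ & $-0.027$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Planck-brane fermions, their charges, and the lowest-degree polynomials $C_X$ that couple them to their messengers. A dash means that the messenger is absent. The last two columns give the bulk masses of the benchmark described in the text.}
\label{fields}
\end{table}

After the usual rescaling of bulk fermions by $e^{-2ky}$, a messenger of bulk mass $c_Xk$ has the action
\begin{eqnarray}
S_X&=&\int d^4x\int_0^{\pi R}dy\left\{e^{ky}\,\overline X i\gamma^\mu D_\mu X-\left[\overline X_L(\partial_y+c_Xk)X_R+\text{h.c.}\right]\right\}\notag\\
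&&-\int d^4x\left\{\overline X_L\left(X_R-\sqrt k\,g_Xf_R\right)\Big|_{y=0}+\frac{\Omega}{k}\,Y_X\overline\Psi_LHX_R\Big|_{y=\pi R}+\text{h.c.}\right\}.
\label{action}
\end{eqnarray}
Here $\Psi$ is the quark or lepton $SU(2)_L$ doublet in the same $S_3$ representation as $X$, and $H$ stands for $\widetilde H$ in up-type couplings. The mixing $g_X$ is the most general power series in the flavons with the required charges. By Appendix \ref{S3}, its lowest term is unique:
\begin{equation}
g_X=\lambda_X\,\frac{C_X(\phi)}{M^{\deg C_X}}+\mathcal O\!\left(\epsilon^{\,\deg C_X+1}\right),\qquad \lambda_X\in\mathbb R .
\label{g}
\end{equation}
Majorana masses can appear only on the Planck brane, where $B-L$ is broken. The $Z_2^3$ symmetry makes them diagonal, with
\begin{equation}
M_{N_1}=\lambda_{N_1}\frac{\phi_1^*\phi_2^*}{M},\qquad M_{N_2}=\lambda_{N_2}\frac{\phi_1\phi_2}{M}.
\label{MN}
\end{equation}

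Before electroweak symmetry breaking, Eq.~(\ref{action}) imposes $X_R(0)=\sqrt k\,g_Xf_R$ and $X_L(\pi R)=0$. At zero four-momentum the solution is
\begin{equation}
X_L=0,\qquad X_R(y)=\sqrt k\,g_X\,e^{-c_Xky}f_R .
\end{equation}
The normalized zero mode of $\Psi_L$ takes the value $\sqrt{k/\Omega}\,F_\Psi$ on the TeV brane, where $F_\Psi^2=(1-2c_\Psi)/(1-\Omega^{2c_\Psi-1})$. Substituting both profiles in the action gives the four-dimensional Yukawa coupling
\begin{equation}
y_{\Psi f}=\frac{Y_XF_\Psi\,\Omega^{1/2-c_X}}{\sqrt{Z_f}}\;g_X,\qquad
Z_f=1+\sum_{X}|g_X|^2\,\frac{\Omega^{1-2c_X}-1}{1-2c_X},
\label{yuk}
\end{equation}
where the sum runs over the messengers of $f_R$.

Equation (\ref{yuk}) has two consequences. First, the doublet and singlet parts of each Yukawa column are real multiples of the entries of Table \ref{fields}, whatever the bulk masses and couplings. Second, the factor $\Omega^{1/2-c_X}$ can undo the suppression by powers of $\epsilon$, even for the top quark. This factor multiplies all terms in Eq.~(\ref{g}) equally, so the relative correction remains $\mathcal O(\epsilon)$. Flavon-dependent kinetic terms on the Planck brane are also at most $\mathcal O(\epsilon)$. The expansion parameter is therefore not tied to any fermion mass or mixing angle.

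As a benchmark we take
\begin{equation}
\epsilon=10^{-5},\quad \Omega=10^{15},\quad M=10^{19}\ \text{GeV},\quad |\lambda_X|=|\lambda_{N_i}|=1,\quad Y_X=2,\quad c_Q=c_L=c_{l_e}=0.57,\quad c_{q_3}=0.3 .
\end{equation}
We invert Eq.~(\ref{yuk}) for the charged fermion masses quoted in Ref.~\cite{CVN} and the mixing parameters found below, using lepton solution I. This gives the last two columns of Table \ref{fields}. All bulk masses satisfy $-0.23<c<0.78$. In particular, no messenger has $c_X<-1/2$, where an exponentially light Kaluza-Klein (KK) state would appear. None of the sum rules depends on this benchmark.

In what follows we work at tree level and at leading order in $\epsilon$. In the mixing matrices we also drop the usual corrections of order $v^2/M_{KK}^2$, with $v=246$ GeV.

\section{Quark masses and mixings}
\label{quarks}

We define
\begin{equation}
\xi=\tan^2a\equiv\tan b,\qquad \kappa=\sin2b=\frac{2\xi}{1+\xi^2},\qquad
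(n_1,n_2,n_3)=(\sin2a\cos\Delta,\ \sin2a\sin\Delta,\ \cos2a).
\label{defs}
\end{equation}
Multiplication by $K=\mathrm{diag}(e^{-i\Delta/3},e^{i\Delta/3})$ makes every quadratic doublet in Table \ref{fields} real up to an overall phase. We perform this change of basis on $Q$ and rephase the right-handed quarks. In the basis $(Q_1,Q_2,q_3)$, Eq.~(\ref{yuk}) then gives
\begin{eqnarray}
M_U&=&\frac v{\sqrt2}\begin{pmatrix}\sin b&\cos b&\sin\vartheta\cos b\\ \cos b&-\sin b&\sin\vartheta\sin b\\0&0&\cos\vartheta\end{pmatrix}\mathrm{diag}(y_u,y_c,y_t),\notag\\
M_D&=&\frac v{\sqrt2}\begin{pmatrix}-\sin a\,e^{-i\Delta}&\cos a&0\\ \cos a&\sin a\,e^{i\Delta}&0\\0&0&1\end{pmatrix}\mathrm{diag}(y_d,y_s,y_b).
\label{Mq}
\end{eqnarray}
The angle $\vartheta$ measures the relative weight of the two top messengers, and can be taken in the first quadrant. Since $b$ is fixed by $a$, the ten quark observables depend on nine parameters. No relation among couplings has been assumed.

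Let $\hat u,\hat c,\hat t$ and $\hat d,\hat s,\hat b$ be the unit column vectors in Eq.~(\ref{Mq}). The last three are orthonormal, so they are the left-handed down-type mass eigenstates. In the up sector,
\begin{equation}
M_UM_U^\dagger=\frac{v^2}{2}\left(y_u^2\,\hat u\hat u^T+y_c^2\,\hat c\hat c^T+y_t^2\,\hat t\hat t^T\right).
\end{equation}
The heaviest eigenvector is $\hat t$, and the lightest is orthogonal to $\hat c$ and $\hat t$. The corrections are of order $m_c^2/m_t^2$ and $m_u^2/m_c^2$, about $10^{-5}$, and we neglect them. Because $\hat u\cdot\hat c=0$ and $\hat u\cdot\hat t=\kappa\sin\vartheta$, the lightest eigenvector is proportional to $\hat u-\kappa\tan\vartheta\,\hat b$. In terms of the standard angles $\theta^q_{ij}$, with sines $s^q_{ij}$ and cosines $c^q_{ij}$, we obtain $\tan\theta^q_{13}=\kappa\tan\vartheta$ and
\begin{align}
V_{ub}&=-s^q_{13},& V_{us}&=c^q_{13}\left(\sin b\cos a+\cos b\sin a\,e^{i\Delta}\right),\notag\\
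V_{tb}&=\cos\vartheta,& V_{ts}&=\sin\vartheta\left(\cos b\cos a+\sin b\sin a\,e^{i\Delta}\right),\notag\\
&& V_{td}&=\sin\vartheta\left(\sin b\cos a-\cos b\sin a\,e^{-i\Delta}\right).
\label{V}
\end{align}
Using $\cos\vartheta=c^q_{13}c^q_{23}$, it follows that
\begin{equation}
\sin\vartheta\sin2b=s^q_{13}c^q_{23},\qquad \sin\vartheta\cos2b=s^q_{23},\qquad
\left|\frac{V_{ub}}{V_{cb}}\right|=\frac{\tan2b}{|V_{tb}|}.
\label{theta}
\end{equation}

The $S_3$ relation $\tan b=\tan^2a$ now enters through the identity
\begin{equation}
\sin^2b\cos^2a+\cos^2b\sin^2a=\frac{\xi^2+\xi}{(1+\xi^2)(1+\xi)}=\frac\kappa2 .
\end{equation}
Squaring the moduli in Eq.~(\ref{V}) therefore gives
\begin{equation}
\frac{|V_{us}|^2}{1-|V_{ub}|^2}=\frac\kappa2(1+n_1),\qquad \frac{|V_{td}|^2}{1-|V_{tb}|^2}=\frac\kappa2(1-n_1).
\label{pm}
\end{equation}
The phase $\Delta$ cancels in the sum. With $\kappa=\tan\theta_{13}^q/\tan\vartheta$ we arrive at our first sum rule,
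\begin{equation}
\boxed{\ \frac{|V_{ub}|\,|V_{tb}|}{\sqrt{(1-|V_{ub}|^2)(1-|V_{tb}|^2)}}=\frac{|V_{us}|^2}{1-|V_{ub}|^2}+\frac{|V_{td}|^2}{1-|V_{tb}|^2}\ }
\label{SR1}
\end{equation}
For small angles it reads $|V_{ub}/V_{cb}|\simeq|V_{us}|^2+|V_{td}/V_{ts}|^2$. The ratio $|V_{ub}/V_{cb}|$ is thus of second order in the Cabibbo angle, which accounts for the short side of the unitarity triangle. The ratios involved are almost unaffected by SM running below the KK scale \cite{OP}.

Equations (\ref{V}) and (\ref{theta}) also give the Jarlskog invariant,
\begin{equation}
J_q=\mathrm{Im}\left(V_{ts}V_{ub}V_{tb}^*V_{us}^*\right)=\frac{n_2}{2}\,s^q_{13}c^q_{13}\sin\vartheta\cos\vartheta\cos2b=\frac{n_2}2\,s^q_{13}(c^q_{13})^2s^q_{23}c^q_{23}.
\end{equation}
Comparing with the standard expression for $J_q$, and using Eqs.~(\ref{defs}) and (\ref{pm}), we see that quark mixing measures the direction of the flavon:
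\begin{equation}
n_1=\frac{2(s^q_{12})^2}{\kappa}-1,\qquad n_2=\sin2\theta^q_{12}\sin\delta^q,\qquad n_3=\frac{1-\xi}{1+\xi}=\sqrt{\frac{1-\kappa}{1+\kappa}} .
\label{n}
\end{equation}

To compare with data, we insert $|V_{td}|=|s^q_{12}s^q_{23}-c^q_{12}c^q_{23}s^q_{13}e^{i\delta^q}|$ and Eq.~(\ref{theta}) in Eq.~(\ref{SR1}). The sum rule becomes
\begin{equation}
\kappa=2(s^q_{12})^2+\kappa^2\cos2\theta^q_{12}-\kappa\sqrt{1-\kappa^2}\,\sin2\theta^q_{12}\cos\delta^q .
\label{kappa}
\end{equation}
For $s^q_{12}=0.22517\pm0.00068$ and $\delta^q=1.154\pm0.025$ \cite{PDG}, the solution is $\kappa=0.0927\pm0.0011$. The central values correspond to
\begin{equation}
a=12.16^\circ,\qquad b=2.66^\circ,\qquad \Delta=76.9^\circ,\qquad (n_1,n_2,n_3)=(0.0935,\ 0.4012,\ 0.9112).
\label{nnum}
\end{equation}
Table \ref{tq} lists the resulting $|V_{ub}/V_{cb}|$ and unitarity triangle angle $\beta$ for three determinations of the CKM phase. The most sensitive test is $\beta$, which the model places about one degree above its measured central value. The agreement is best for the recent LHCb value of $\gamma$. A precise confirmation of both $\gamma\simeq66^\circ$ and $\beta\simeq22.6^\circ$ would rule out Eq.~(\ref{SR1}).

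\begin{table}[tbh]
\begin{center}
\begin{tabular}{l|c|c|c}
\hline\hline
Input phase & $|V_{ub}/V_{cb}|$ & $\beta$ & Pull in $\beta$\\ \hline
$\gamma=(63.2^{+2.3}_{-2.2})^\circ$, LHCb \cite{LHCb} & $0.0914\pm0.0015$ & $(23.3\pm0.5)^\circ$ & $1.0\sigma$\\
$\gamma=(66.4^{+2.7}_{-2.8})^\circ$, direct average \cite{PDG} & $0.0934\pm0.0019$ & $(23.9\pm0.5)^\circ$ & $1.8\sigma$\\
$\delta^q=(66.1\pm1.4)^\circ$, global fit \cite{PDG} & $0.0932\pm0.0011$ & $(23.8\pm0.3)^\circ$ & $2.1\sigma$\\ \hline
Experimental value \cite{PDG} & $0.0898\pm0.0026$ & $(22.6\pm0.5)^\circ$ & \\ \hline\hline
\end{tabular}
\end{center}
\caption{Predictions of Eq.~(\ref{SR1}), with $s^q_{23}=0.04189$. The experimental ratio is formed from the global fit values of $s^q_{13}$ and $s^q_{23}$. Errors are propagated linearly and correlations are ignored.}
\label{tq}
\end{table}

The same structure protects the down sector from flavor changing neutral currents. Consider all terms bilinear in the fields of charge $-1/3$, including their couplings to the neutral gauge fields and to the neutral Higgs field. In the bulk and on the TeV brane these terms are $S_3$ invariant. By Schur's lemma they are proportional to the identity in the doublet index, and do not connect doublets to singlets. We decompose every doublet along the orthogonal vectors $\hat d$ and $\hat s$. On the Planck brane, $d_R$ couples only to $\hat d$ components, $s_R$ only to $\hat s$ components, and $b_R$ only to singlets. These terms therefore conserve $d$, $s$ and $b$ number separately.

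It follows that tree-level exchange of the $Z$, the Higgs boson or any neutral KK gauge boson does not contribute to $K$, $B_d$ or $B_s$ mixing. This holds to all orders in $v/M_{KK}$, with flavor changing couplings first arising at $\mathcal O(\epsilon)$. The KK gluon contribution to $\epsilon_K$, which requires $M_{KK}\gtrsim20$ TeV in anarchic models \cite{CFW}, is absent. The argument does not cover loops, or cutoff-suppressed four-fermion operators. Those with four $Q$ fields on the TeV brane carry a factor $F_Q^4\simeq10^{-6}$ in the benchmark. Neutral currents do change up-type flavor, with a left-handed $c\to u$ coupling proportional to $V_{ub}V_{cb}^*$.

Kinetic terms on the TeV brane can mix different messengers. They respect the conservation laws just found, and their main effect on Eq.~(\ref{Mq}) comes from a $c_R$--$t_R$ kinetic mixing $z$. Removing it shifts the top column by $-z$ times the charm column. This changes Eq.~(\ref{SR1}) by a relative amount of order $z\,m_c/(m_t|V_{cb}|)$. A brane coefficient of order one gives $z\sim0.03$ in the benchmark, so the change is about $0.3\%$.

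Finally, we compute the strong CP phase. Before any rephasing, Table \ref{fields} gives
\begin{equation}
\det M_U\det M_D=(\text{real})\times\left(|\phi_1|^4+|\phi_2|^4\right)\left(|\phi_1|^2+|\phi_2|^2\right)|\phi_1\phi_2|^2 .
\end{equation}
Thus $\bar\theta$ is 0 or $\pi$ at tree level, and we choose the signs of the couplings so that it is 0. The $\mathcal O(\epsilon)$ terms contain one factor of $\zeta$. They rescale the two components of a doublet by real factors, which leaves the product of determinants real. Hence $\bar\theta=\mathcal O(\epsilon^2)$, which is of order $10^{-10}$ in the benchmark. We have not computed the radiative corrections to $\bar\theta$, and do not claim a complete solution of the strong CP problem.

\section{Lepton masses and mixings}
\label{leptons}

We apply $K$ to the doublet $L$, interchange its two components, and list $l_e$ first. The charged lepton columns are then proportional to
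\begin{equation}
\hat e=(1;0,0),\qquad \hat l_2=(0;\cos a,\ \sin a\,e^{-i\Delta}),\qquad \hat l_3=(0;-\sin a\,e^{i\Delta},\ \cos a).
\end{equation}
They are orthonormal, so they are the mass eigenstates, and the three masses are independent parameters. We first take $l_2=\mu$ and $l_3=\tau$, and return to the opposite mass order below.

The light neutrino masses arise from the type I seesaw mechanism, in which the factors $Z_f$ cancel. By Eqs.~(\ref{MN}) and (\ref{yuk}), the contributions of $N_1$ and $N_2$ carry the same phase $e^{2i\alpha}$. After removing it we have
\begin{equation}
M_L=\mu_1\begin{pmatrix}p\\1\\1\end{pmatrix}\begin{pmatrix}p&1&1\end{pmatrix}+\mu_2\begin{pmatrix}q\\1\\ \xi\end{pmatrix}\begin{pmatrix}q&1&\xi\end{pmatrix},
\label{ML}
\end{equation}
with four real parameters $\mu_1,\mu_2,p,q$. One neutrino is massless. We consider normal ordering, which is favored at almost $4\sigma$ \cite{Val,Bari}. Up to an overall sign, the eigenvalues are $(0,\,rm_3,\,m_3)$, where
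\begin{equation}
m_3=\sqrt{\Delta m^2_{31}},\qquad r=\pm\sqrt{\Delta m_{21}^2/\Delta m_{31}^2}.
\end{equation}

Since $M_L$ is real, its eigenvectors can be written as
\begin{equation}
\nu_3=(s_{13};\ c_{13}\,w),\qquad \nu_2=(s_{12}c_{13};\ -s_{12}s_{13}\,w+\eta\,c_{12}\,w'),\qquad\eta=\pm1,
\label{nu}
\end{equation}
where $w=(\cos\frac\psi2,\sin\frac\psi2)$ and $w'=(-\sin\frac\psi2,\cos\frac\psi2)$. Because $\hat e=(1;0,0)$, the angles $\theta_{12}$ and $\theta_{13}$ are the standard PMNS angles. In the doublet space, the projector on the muon is $\Pi=\frac12(1+n_1\sigma_1-n_2\sigma_2+n_3\sigma_3)$. Hence
\begin{equation}
|U_{\mu3}|^2=c_{13}^2\,w^T\Pi w,\qquad
U_{e2}U_{\mu3}U_{e3}^*U_{\mu2}^*=s_{12}s_{13}c_{13}^2\left(\eta\,c_{12}\,w'^T\Pi w-s_{12}s_{13}\,w^T\Pi w\right).
\end{equation}
In the standard parametrization the last bracket is $c_{12}s_{23}c_{23}e^{i\delta}-s_{12}s_{13}s_{23}^2$. Therefore
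\begin{equation}
\cos2\theta_{23}=-(n_1\sin\psi+n_3\cos\psi),\qquad
\sin2\theta_{23}\,e^{i\delta}=\eta\,(n_1\cos\psi-n_3\sin\psi-in_2).
\label{atm}
\end{equation}
The imaginary part of the second equation, together with Eq.~(\ref{n}), is our second sum rule:
\begin{equation}
\boxed{\ \sin2\theta_{23}\,|\sin\delta|=\sin2\theta^q_{12}\,\sin\delta^q\ }
\label{SR2}
\end{equation}
Its right-hand side is $0.401\pm0.005$. The derivation used only the reality of $M_L$, so the relation holds for either mass ordering. A constant value of $\sin2\theta_{23}|\sin\delta|$ is the known signature of a generalized $\mu$--$\tau$ reflection \cite{CDGV}. There the constant is a free parameter, whereas here the CKM matrix fixes it.

The angle $\psi$ is also determined. Write the lower $2\times2$ block of $M_L/m_3$ as $B=\frac12(T+P_1\sigma_1+P_3\sigma_3)$. The two terms of Eq.~(\ref{ML}) contribute multiples of
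\begin{equation}
(T,P_1,P_3)=(2,2,0)\qquad\text{and}\qquad(1+\xi^2,\ 2\xi,\ 1-\xi^2).
\end{equation}
Since $n_3=(1-\xi)/(1+\xi)$, these two vectors span the plane
\begin{equation}
T=P_1+n_3P_3 .
\label{plane}
\end{equation}
On the other hand, Eq.~(\ref{nu}) gives
\begin{equation}
B=(c_{13}^2+rs_{12}^2s_{13}^2)\,ww^T+rc_{12}^2\,w'w'^T-\eta\,rs_{12}c_{12}s_{13}\,(ww'^T+w'w^T).
\end{equation}
This means that $P_3+iP_1=Pe^{i\psi}$, with
\begin{equation}
T=c_{13}^2+r\,(c_{12}^2+s_{12}^2s_{13}^2),\qquad P=c_{13}^2-r\,(c_{12}+i\eta\,s_{12}s_{13})^2 .
\end{equation}
Equation (\ref{plane}) becomes $T=\mathrm{Re}[(n_3-i)Pe^{i\psi}]$. Using $\arg(n_3+i)=\pi/4+b$, we obtain our third sum rule:
\begin{equation}
\boxed{\ \sin^2\theta_{23}=\frac{1+n_1\sin\psi+n_3\cos\psi}{2},\qquad \psi=\frac\pi4+b-\arg P\pm\arccos\frac{T}{|P|\sqrt{1+n_3^2}}\ }
\label{SR3}
\end{equation}
Up to discrete signs, it gives $\theta_{23}$ in terms of measured quantities.

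Conversely, every solution of Eq.~(\ref{SR3}) is realized in the model. Equation (\ref{plane}) lets us solve for $\mu_1$ and $\mu_2$, which are nonzero because $\det B=rc_{12}^2c_{13}^2\neq0$. The two off-diagonal entries of the first row then fix $p$ and $q$. The remaining entry agrees automatically, since it is determined by $\det M_L=0$.

We now use Eq.~(\ref{nnum}) and the inputs \cite{Val}
\begin{eqnarray}
\Delta m_{21}^2&=&(7.42\pm0.07)\times10^{-5}\ \text{eV}^2,\qquad \Delta m_{31}^2=2.506^{+0.016}_{-0.014}\times10^{-3}\ \text{eV}^2,\notag\\
\sin^2\theta_{12}&=&0.3033^{+0.0057}_{-0.0056},\qquad \sin^2\theta_{13}=0.02212^{+0.00054}_{-0.00055}.
\end{eqnarray}
There are eight branches, labeled by the sign of $r$, by $\eta$ and by the sign in Eq.~(\ref{SR3}). The four with $r>0$ give $\sin^2\theta_{23}=0.71$, $0.73$, $0.92$ and $0.93$. The two with $r<0$ and the lower sign give $0.94$ and $0.95$. For $r<0$ and the upper sign we have $T=0.8568$ and $P=1.0966+0.0235\,i\eta$, so that
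\begin{eqnarray}
\eta=+1:&&\quad\psi=101.16^\circ,\qquad\sin^2\theta_{23}=0.458,\qquad\delta=203.7^\circ,\notag\\
\eta=-1:&&\quad\psi=103.62^\circ,\qquad\sin^2\theta_{23}=0.438,\qquad\delta=23.8^\circ .
\end{eqnarray}
The opposite mass order, $l_2=\tau$ and $l_3=\mu$, replaces $\Pi$ by $1-\Pi$. It sends $\sin^2\theta_{23}\to1-\sin^2\theta_{23}$ and $\delta\to\delta+180^\circ$.

The first six branches are excluded for both orders. The value $\delta\simeq24^\circ$ is outside the $3\sigma$ ranges of both global fits \cite{Val,Bari}. Exactly two solutions remain. They share $\mu_1=27.36$ meV and $\mu_2=-11.81$ meV, and are
\begin{equation}
\text{I}:\ \ l_2=\mu,\quad p=0.120,\quad q=-0.395;\qquad\qquad
\text{II}:\ \ l_2=\tau,\quad p=0.323,\quad q=0.604 .
\end{equation}

\begin{table}[tbh]
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline\hline
Observable & Solution I & Solution II & Ref.~\cite{Val} & Ref.~\cite{Bari}\\ \hline
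$\delta$ & $(203.7\pm0.3)^\circ$ & $(203.8\pm0.3)^\circ$ & $(194^{+22}_{-20})^\circ$ & $(213^{+28}_{-24})^\circ$\\
$\sin^2\theta_{23}$ & $0.458\pm0.006$ & $0.562\pm0.006$ & $0.546^{+0.017}_{-0.024}$ & $0.491^{+0.048}_{-0.021}$\\
$2\sigma$ range of $\sin^2\theta_{23}$ & & & $0.454$--$0.576$ & $0.456$--$0.559$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Predicted and experimental values for normal ordering. The model errors reflect only the inputs, and are dominated by $\delta^q$.}
\label{tl}
\end{table}

Table \ref{tl} compares them with the data. The phase $\delta$ is within $1\sigma$ of both fits. The atmospheric angle of solution II is within $1\sigma$ of Ref.~\cite{Val} and at the edge of the $2\sigma$ range of Ref.~\cite{Bari}. That of solution I is within $2\sigma$ of both. With the LHCb value of $\gamma$ as input, the two predictions move to $0.468$ and $0.551$, closer to the best fit values. CP conservation and maximal CP violation are both incompatible with Eq.~(\ref{SR2}).

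Both solutions have $r<0$, so the Majorana phase is fixed as well. The masses are $m_1=0$, $m_2=8.61$ meV and $m_3=50.06$ meV. The effective mass for neutrinoless double beta decay is
\begin{equation}
m_{\beta\beta}=|(M_L)_{ee}|=m_2s_{12}^2c_{13}^2-m_3s_{13}^2=(1.45\pm0.06)\ \text{meV}.
\end{equation}
Reference \cite{CVN} found a similar value at a chosen benchmark point. Here it holds throughout the viable parameter space with normal ordering.

\section{Conclusions}
\label{concl}

We have presented a warped $S_3$ model whose flavor structure is set by the direction of one complex doublet. It has nine effective parameters in the quark sector, three for the charged leptons and four for the neutrinos. They determine twelve masses, six angles, two Dirac phases and one Majorana phase. The five resulting predictions are the sum rules (\ref{SR1}), (\ref{SR2}) and (\ref{SR3}), a massless neutrino, and the value of $m_{\beta\beta}$.

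In contrast to Ref.~\cite{CVN}, the mixing relations do not depend on a choice of couplings, and the data are reproduced with couplings and bulk masses of order one. Relative to the warped $\Delta(27)$ and $T'$ models \cite{D27,Tp}, the model adds a CKM sum rule, ties leptonic to quark CP violation, and has no tension with the solar angle. It needs no vacuum alignment, and the corrections from extra flavons are of order $10^{-5}$ in our benchmark.

The price is a set of bulk messengers, the auxiliary symmetry $Z_6\otimes Z_2^3$, and flavon mass parameters well below the cutoff. The discrete charges were chosen with the data in view. In particular, reversing all lepton $Z_6$ charges sends $\delta\to-\delta$, so the sign of $\sin\delta$ reflects that choice. Loop corrections at the KK scale remain to be computed. The model can be excluded by more precise values of $\beta$ and $\gamma$, or by a measurement of $|\sin\delta|$ away from $0.40$.

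\appendix

\section{The product rules for $S_3$}
\label{S3}

We use the complex basis \cite{Ishimori}. The two generators act on a doublet as
\begin{equation}
(x_1,x_2)\to(\omega x_1,\omega^2x_2),\qquad (x_1,x_2)\to(x_2,x_1),\qquad\omega=e^{2\pi i/3}.
\end{equation}
The singlet $\mathbf1'$ is odd under the second generator. The conjugate doublet is $\tilde x=(x_2^*,x_1^*)$, and
\begin{eqnarray}
x\otimes x'&=&(x_1x_2'+x_2x_1')_{\mathbf1}+(x_1x_2'-x_2x_1')_{\mathbf1'}+(x_2x_2',\ x_1x_1')_{\mathbf2},\notag\\
x\otimes\chi_{\mathbf1'}&=&(\chi x_1,\ -\chi x_2)_{\mathbf2}.
\end{eqnarray}
CP acts as $\phi_i\to\phi_i^*$ and $\zeta\to\zeta$, and likewise componentwise on the fermions. The coefficients above are real, so CP invariance requires real couplings.

The doublets of degree one are $\phi$ and $\tilde\phi$, with $Z_6$ charges $1$ and $-1$. For charges $2$, $-2$ and $0$, the lowest doublets have degree two. They are $(\phi\phi)_{\mathbf2}$, $(\tilde\phi\tilde\phi)_{\mathbf2}$ and $(\phi\tilde\phi)_{\mathbf2}$, one for each charge. The lowest trivial singlets with these three charges are $\phi_1\phi_2$, $\phi_1^*\phi_2^*$ and $1$. For $f_R\sim\mathbf1'$ the second component of the doublet changes sign. This gives the entries of Table \ref{fields} and shows that they are unique.

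\section{The scalar potential}
\label{pot}

The sum rules hold whichever potential selects Eq.~(\ref{vev}). Here we show that a suitable minimum exists.

A $Z_6$ invariant monomial of degree below six contains equally many factors of $\phi$ and $\phi^*$, at most two of each. Its charge under $\phi\to(e^{i\chi}\phi_1,e^{-i\chi}\phi_2)$ is $0$, $\pm2$ or $\pm4$. Invariance under $S_3$ requires a multiple of three, so this charge is zero. The most general potential up to degree five therefore depends only on $|\phi_1|$, $|\phi_2|$ and $\zeta$. The phases are first fixed at degree six.

Let $N_\pm=|\phi_1|^2\pm|\phi_2|^2$ and $R_i=\mathrm{Re}\,\phi_i^3$. Consider the invariant, non-negative potential
\begin{equation}
V=\lambda_1(N_+-\epsilon^2M^2)^2+\lambda_2(N_--m\zeta)^2+\lambda_3(\zeta^2-v_\zeta^2)^2+\frac{\lambda_4}{M^2}\left[N_+^3+h(R_1^2+R_2^2)-2R_1R_2\right],
\end{equation}
with $\lambda_i>0$, $0<h<1$ and $m,v_\zeta=\mathcal O(\epsilon M)$. The first three terms vanish on two tori of phases, which are exchanged by $S_3$. On one of them, $\zeta=v_\zeta$ and $\cos2a=mv_\zeta/(\epsilon M)^2$. The Hessian is positive in the three directions normal to this torus.

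On the torus the moduli are constant, and
\begin{equation}
h\left[h(R_1^2+R_2^2)-2R_1R_2\right]=(R_2-hR_1)^2+(1-h^2)\left(\mathrm{Im}\,\phi_2^3\right)^2-(1-h^2)|\phi_2|^6 .
\end{equation}
For $h>\tan^3a$ both squares can vanish. Since $\Delta=\arg(\phi_2^3\phi_1^{*3})$, the minima then have
\begin{equation}
\cos\Delta=\frac{\tan^3a}{h}.
\end{equation}
They are nondegenerate, because the two squared functions have independent gradients when $\sin\Delta\ne0$. The two signs of $\Delta$ are exchanged by CP.

The sextic term is smaller than the others by a factor $\epsilon^2$. For small $\epsilon$, the global minima of $V$ therefore lie within a relative distance $\mathcal O(\epsilon^2)$ of these points. The values in Eq.~(\ref{nnum}) correspond to $mv_\zeta/(\epsilon M)^2=0.911$ and $h=0.044$.

Small changes of the allowed couplings of degree below six only displace the tori. Small changes of the remaining couplings only displace the nondegenerate minima on them. Spontaneous CP violation with $a$ and $\Delta$ in the required ranges thus occurs in an open region of the parameter space of the general potential.

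\end{document}
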